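\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\title[The Christ--Kiselev endpoint counterexample]{A short proof of the Muscalu--Tao--Thiele counterexample via the Fresnel integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muscalu, Tao and Thiele \cite{mtt} showed that two of the multilinear estimates of Christ and Kiselev \cite{ck0}, \cite{ck1} break down for real $L^2$ potentials: the maximal bilinear estimate and the non-maximal trilinear estimate. We derive both failures from a single integration by parts formula for the Fresnel integral. The potential is $2\cos(x^2)$ restricted to an interval, and in both cases we find the exact leading term.
\end{abstract}

\maketitle

\section{Introduction}

The generalized eigenfunctions at energy $k^2$ of a one-dimensional Dirac operator with real potential $F$ have the form $a(x)e^{ikx}+b(x)e^{-ikx}$, where
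\begin{equation}\label{system}
a'=Fe^{-2ikx}\,b,\qquad b'=Fe^{2ikx}\,a.
\end{equation}
Picard iteration from $(a,b)=(1,0)$ at $-\infty$ produces the terms
$$
T_n(F,\ldots,F)(k,x):=\int_{x_1<\cdots<x_n<x}
e^{2ik(x_1-x_2+x_3-\cdots)}\prod_{j=1}^n F(x_j)\,dx_j ,
$$
with even $n$ contributing to $a$ and odd $n$ to $b$. For $F\in L^p$, $1\le p<2$, the method of Christ and Kiselev \cite{ck0}, \cite{ck1} gives bounded eigenfunctions for almost every $k$. It rests on the inequality
\begin{equation}\label{max}
\Big\|\sup_x|T_n(F,\ldots,F)(k,x)|\Big\|_{L^{p'/n,\infty}_k}\le C_{p,n}\|F\|_p^n,
\end{equation}
which contains the weaker statement
\begin{equation}\label{non-max}
\|T_n(F,\ldots,F)(k,+\infty)\|_{L^{p'/n,\infty}_k}\le C_{p,n}\|F\|_p^n .
\end{equation}
Here $1/p+1/p'=1$ and $\|g\|_{L^{q,\infty}}:=\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|^{1/q}$.

At $p=2$, the Carleson--Hunt theorem gives \eqref{max} for $n=1$, and the weak type $(1,1)$ bound for the Hilbert transform gives \eqref{non-max} for $n=2$. Muscalu, Tao and Thiele proved that in each case the next value of $n$ is already too large.

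\begin{theorem}[\cite{mtt}]\label{main}
Let $p=2$. There is no finite constant for which \eqref{max} with $n=2$ holds for all real, bounded, compactly supported $F$. The same is true of \eqref{non-max} with $n=3$.
\end{theorem}

The purpose of this note is to give a short proof. Apart from calculus, it uses only the classical value
$$
\gamma:=\int_{-\infty}^{\infty}e^{-is^2}\,ds=\sqrt{\pi}\,e^{-i\pi/4},
$$
and all that matters is that $\gamma\neq0$.

The idea of producing a logarithm from a chirp, a function whose frequency grows linearly with position, belongs to \cite{mtt}. There the chirp is assembled from wave packets. The proof finds the asymptotics of a Riesz projection for each packet, and splits $T_2$ into two sums and $T_3$ into four. It then needs a stationary phase analysis of the diagonal terms, and a large spacing between the frequencies to make one family of terms dominate the others.

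The use of the exact chirps $e^{\pm ix^2}$ is also due to these authors. It is indicated in \cite[Section 4]{thiele}, and the introduction of \cite{simplex} contains a heuristic calculation. In it a modified $T_3$ is written as a double singular integral and applied to three complex chirps, giving a divergent expression of the type $\iint e^{ist}\,\frac{ds}{s}\frac{dt}{t}$. This is the mechanism of Fefferman's example for double Fourier series \cite{fefferman}; see \cite{ms} for a textbook account of this circle of ideas. To reach Theorem \ref{main} by that route, one has to control the truncations inside the principal values, undo the modification, pass from three complex functions to a single real one, and treat the maximal operator as well.

We work instead with the defining integrals, and make two observations. First, far from the origin the real potential $2\cos(x^2)$ can be replaced by one complex exponential, with an error that is trivial to bound. Second, once $x_2$ is held fixed, the other integrations in $T_2$ and $T_3$ are independent Fresnel integrals. Both logarithms are then read off from the one formula \eqref{tail} below. No wave packets or singular integrals are involved.

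\section{Proof of Theorem \ref{main}}

All implied constants are absolute. For $0<t\le r$ and $m\ge0$, integration by parts gives
$$
\int_t^r\frac{e^{-is^2}}{s^m}\,ds
=\frac{e^{-it^2}}{2it^{m+1}}-\frac{e^{-ir^2}}{2ir^{m+1}}
-\frac{m+1}{2i}\int_t^r\frac{e^{-is^2}}{s^{m+2}}\,ds,
$$
and by the triangle inequality the right side has modulus at most $t^{-m-1}$. For $m=0$ this says
\begin{equation}\label{crude}
\Big|\int_t^re^{-is^2}\,ds\Big|\le\frac1t ,
\end{equation}
so the integral of $e^{-is^2}$ over any interval is $O(1)$. Inserting the bound for $m=2$ into the identity for $m=0$, we also get
\begin{equation}\label{tail}
e^{it^2}\int_t^re^{-is^2}\,ds=\frac1{2it}+O\Big(\frac1{t^3}+\frac1r\Big).
\end{equation}

Now let $N$ be large, and set
$$
F(x):=2\cos(x^2)\,\chi_I(x),\qquad I:=[N^2,N^2+3N].
$$
Fix $k$ in the middle third of $I$, so that $I=[k-\alpha,k+\beta]$ with $N\le\alpha,\beta\le2N$. We claim that
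\begin{align}
T_2(F,F)(k,k)&=\frac1{2i}\log N+O(1),\label{two}\\
T_3(F,F,F)(k,+\infty)&=\frac{\gamma e^{ik^2}}{i}\log N+O(1).\label{three}
\end{align}
These formulas imply the theorem. Indeed, they hold on an interval of length $N$, so the two $L^{2/n,\infty}$ quasi-norms in question are at least $\frac13N^{n/2}\log N$, whereas $\|F\|_2^n\le(12N)^{n/2}$.

To prove the claim, complete the square: for $x\in I$,
$$
e^{2ikx}F(x)=e^{ik^2}e^{-i(x-k)^2}+e^{-ik^2}e^{i(x+k)^2}=:u(x)+v(x).
$$
As $F$ is real, the integrand of $T_n$ has a factor $u+v$ in each odd-numbered variable and a factor $\bar u+\bar v$ in each even-numbered one. Multiply out. In a term containing $v$ or $\bar v$, integrate first in the variable of such a factor. With the other variables fixed, it ranges over a subinterval of $I$, on which $x+k\ge N^2$. By \eqref{crude}, the whole term is therefore at most $N^{-2}(3N)^{n-1}$ in modulus, and this is $O(1)$ for $n\le3$. Thus we may discard $v$.

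For $T_2$, the substitution $s=k-x_1$, $t=k-x_2$ leaves
$$
T_2(F,F)(k,k)=\int_0^\alpha\Big(e^{it^2}\int_t^\alpha e^{-is^2}\,ds\Big)\,dt+O(1).
$$
The range $t\le1$ contributes $O(1)$. By \eqref{tail}, the range $1\le t\le\alpha$ contributes $\frac1{2i}\log\alpha+O(1)$. This proves \eqref{two}.

For $T_3$, we shift all variables by $k$ and integrate last in $t=x_2-k$. Up to $O(1)$, the quantity $e^{-ik^2}T_3(F,F,F)(k,+\infty)$ then equals
$$
\int_{-\alpha}^\beta\Big(\int_{-\alpha}^te^{-is^2}\,ds\Big)
\Big(e^{it^2}\int_t^\beta e^{-is^2}\,ds\Big)\,dt .
$$
Again $|t|\le1$ contributes $O(1)$. For $1\le t\le\beta$, the first factor differs from $\gamma$ by at most $1/\alpha+1/t\le3/t$, by \eqref{crude}, and the second is given by \eqref{tail}. Their product is
$$
\frac{\gamma}{2it}+O\Big(\frac1{t^2}+\frac1N\Big),
$$
so this range contributes $\frac{\gamma}{2i}\log N+O(1)$. So does the range $-\alpha\le t\le-1$, since changing the signs of $s$ and $t$ just interchanges $\alpha$ and $\beta$. Adding the two contributions gives \eqref{three}, and the theorem is proved. \qed

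\section{Remarks}

\begin{itemize}
\item The potential may be taken smooth, as it is in \cite{mtt}. Replace $\chi_I$ by a smooth function $0\le\psi\le\chi_I$ with $\|\chi_I-\psi\|_1\le N^{-2}$. Since $\|F\|_1\le6N$, making this change in one factor at a time alters $T_2$ and $T_3$ by $O(1)$, uniformly in $k$ and $x$.

\item In \cite{mtt} the bad values of $k$ stay in a fixed interval. To obtain this here, take $I=[N,4N]$. Only the removal of $v$ has to be checked, because $v$ now has a primitive $V$ on $I$ of size $O(1/N)$. For $n=2$ the previous argument still gives $O(1)$. For $n=3$, integrating a factor $v$ or $\bar v$ leaves two terms, each containing a value of $V$ or $\bar V$ that depends on at most one of the two remaining variables. Integrate next in a variable on which that value does not depend. This costs $O(1)$, as $u$ and $v$ have bounded integrals over intervals. The last integration costs $3N$, so the total is again $O(1)$.

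Hence \eqref{two} and \eqref{three} hold for this $F$ and all $k\in[2N,3N]$. The rescaled potential $G(x):=N^{-1}F(x/N)$ satisfies $\|G\|_2^2\le12$ and
$$
T_n(G,\ldots,G)(k,x)=T_n(F,\ldots,F)(Nk,x/N).
$$
Thus $\sup_x|T_2(G,G)(k,x)|$ and $|T_3(G,G,G)(k,+\infty)|$ exceed $\frac13\log N$ at every $k\in[2,3]$. In particular, neither estimate can be repaired by using $L^{q,\infty}([2,3])$ on the left, for any $q>0$.

\item With $v$ discarded, \eqref{system} becomes the $SU(1,1)$ analogue of the Landau--Zener system \cite{zener}, whose solutions are well known to carry a logarithmic phase. Formulas \eqref{two} and \eqref{three} can be viewed as the lowest order traces of that phase. For the full nonlinear problem, Denisov \cite{denisov} has shown that the maximal function of $\arg a$ can be infinite on an interval of values of $k$ for a complex $L^2$ potential. His construction, like that of \cite{mtt}, uses a train of modulated bumps.
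\end{itemize}

\end{document}
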